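\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\CH{\mathrm{CH}}
\def\Ch{\mathrm{Ch}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\PSp{\mathrm{PSp}}
\def\PO{\mathrm{PO}}
\def\Gr{\mathrm{Gr}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\un{\underline{n}}
\def\fS{\mathfrak{S}}
\def\cF{\mathcal{F}}
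\def\cI{\mathcal{I}}

\title{The Integral Chow Rings of the Stacks of Azumaya Algebras of Exponent Two and Degree Four Times an Odd Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the integral Chow rings of the classifying stacks of $\GL_n/\mu_2$, $\SL_n/\mu_2$, $\PSp_n$ and $\PO_n$ for every $n\equiv 4 \pmod 8$. For the first two groups, the torsion ideal is generated by two classes, of degrees $3$ and $5$, and the cycle map is injective. The other two rings are explicit quotients of the first.
\end{abstract}

\tableofcontents

\section{Introduction}

The Chow ring of the classifying stack of a linear algebraic group $G$ is the ring of characteristic classes of $G$-torsors \cite{Tot99,EG98}. With rational coefficients it is a ring of invariant polynomials. With integer coefficients it carries much more information, and finding it is an open problem for most of the classical groups.

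The answer is a polynomial ring for $\GL_n$, $\SL_n$ and $\Sp_n$. Totaro \cite{Tot99} and Pandharipande \cite{Pan98} treated $\mathrm{O}_n$ and $\SO_{2r+1}$, and Field \cite{Fie12} treated $\SO_{2r}$. Molina Rojas and Vistoli \cite{MRV06} gave uniform proofs of these results in every characteristic other than $2$.

The picture is far less complete for the quotients of classical groups by central subgroups, whose torsors are Azumaya algebras with additional structure. After work of Vezzosi \cite{Vez00} on $\PGL_3$, Vistoli \cite{Vis07} described the Chow ring of $B\PGL_p$, for $p$ an odd prime, by restriction to two diagonalizable subgroups. Gu \cite{Gu21} constructed torsion classes for $\PGL_n$. On the topological side, Kono and Mimura \cite{KM76} and Toda \cite{Tod87} found the mod $2$ cohomology of $B\PSp_n$ for $n\equiv4\pmod 8$, and its integral cohomology in low degrees is studied in \cite{PSp26}. To our knowledge, the Chow rings of $B(\SL_n/\mu_2)$, $B\PSp_n$ and $B\PO_n$ have not been computed for any multiple $n>4$ of $4$. For $n=4$, the first two groups are $\SO_6$ and $\SO_5$.

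Here we compute these three rings, together with that of $B(\GL_n/\mu_2)$, for all $n\equiv 4\pmod 8$. In these degrees the generic algebra has index $4$ rather than prime index, and three diagonalizable subgroups are needed. We do not treat the case where $8$ divides $n$.

\subsection*{Convention}

The base field $k$ is algebraically closed, of characteristic different from $2$. We write $\CH^*_G=\CH^*(BG)$ and $\Ch^*_G=\CH^*_G/2$. If $D$ is diagonalizable, we identify $\CH^*_D$ with the symmetric algebra of its character group. The groups $\PSp_n=\Sp_n/\mu_2$ and $\PO_n=\mathrm{O}_n/\mu_2$ are indexed by the size of the matrices.

\subsection{Algebras of Exponent Two}

We first fix the groups and the subgroups that appear in the statements.

\begin{definition}
Set $G_n=\GL_n/\mu_2$. An object of $BG_n$ is an Azumaya algebra $\mathcal{A}$ of degree $n$, together with a vector bundle $\mathcal{E}$ and an isomorphism $\mathcal{A}\otimes\mathcal{A}\cong\mathrm{End}(\mathcal{E})$. More generally, for a sequence $\un=(n_1,\dots,n_p)$ of positive integers with sum $n$, set
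$$
G_{\un}=(\GL_{n_1}\times\dots\times\GL_{n_p})/\mu_2\subseteq G_n .
$$
Entries equal to $0$ are always dropped. Let $2^{v(\un)}$ be the largest power of $2$ that divides all the $n_i$.
\end{definition}

The stacks $B\PSp_n$ and $B\PO_n$ classify Azumaya algebras with a symplectic and an orthogonal involution, respectively. Both map to $BG_n$.

\begin{definition}
Suppose that $2^j$ divides $n$, and number the standard basis of $V=k^n$ from $0$ to $n-1$. For $1\le l\le j$, let $\mathsf{a}_l$ be the diagonal matrix that changes the sign of the basis vectors whose $l$-th binary digit from the right is $1$. Let $\mathsf{b}_l$ be the permutation matrix that switches this digit. Split $V=U_1\oplus\dots\oplus U_{n/2^j}$ into consecutive blocks of dimension $2^j$.

We define $D_j\subseteq G_n$ to be the subgroup generated by the images of the $\mathsf{a}_l$, of the $\mathsf{b}_l$, and of the torus that acts by a scalar $t_i$ on each block $U_i$.
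\end{definition}

Thus $D_0$ is the diagonal torus, and $D_j\cong\mu_2^{2j}\times(\Gm^{n/2^j}/\mu_2)$. The group $D_j$ lies in $G_{\un}$ whenever $j\le v(\un)$. Its character group is
$$
\Phi_j\oplus\Big\{\sum m_it_i \ :\ \sum m_i\ \text{even}\Big\},
$$
where $\Phi_j$ is the $\F_2$-vector space with basis $\alpha_l,\beta_l$ dual to $\mathsf{a}_l,\mathsf{b}_l$. Notice that the character $2t_i$ is nonzero in $\Ch^1_{D_j}$, and that its class there does not depend on $i$.

For $\chi=\sum(x_l\alpha_l+y_l\beta_l)$, put $\varepsilon(\chi)=(-1)^{\sum x_ly_l}$. As $\chi$ runs through $\Phi_j$, the weights of $D_j$ are
\begin{equation}\label{eq:weights}
\begin{aligned}
t_i-t_{i'}+\chi\quad&\text{on }\Hom(U_{i'},U_i), &\qquad 2t_i+\chi\ \text{ with }\varepsilon(\chi)=+1\quad&\text{on }\Sym^2U_i,\\
t_i+t_{i'}+\chi\quad&\text{on }U_i\otimes U_{i'}, &\qquad 2t_i+\chi\ \text{ with }\varepsilon(\chi)=-1\quad&\text{on }{\wedge}^2U_i .
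\end{aligned}
\end{equation}

\subsection{Results}

\subsubsection{Case of $\GL_n/\mu_2$}

We attach a ring of symmetric polynomials to each $D_j$.

\begin{notation}\label{not:rings}
For $j\le v(\un)$, let $\fS_j=\prod_iS_{n_i/2^j}$ be the group of permutations of the blocks that lie in $G_{\un}$. Put
$$
z_{ii'}=\prod_{\chi\in\Phi_j}(t_i-t_{i'}+\chi).
$$
We view this class in $\CH^*_{D_0}$ when $j=0$, and in $\Ch^*_{D_j}$ otherwise. In both cases $z_{ii'}+z_{i'i''}=z_{ii''}$. Define polynomial subrings $B_j\subseteq\Ch^*_{D_j}$ as follows:
\begin{itemize}
\item $B_1=\F_2[\delta,d_2,d_3]$, where $\delta=2t_1+\alpha_1+\beta_1$, $d_2=\alpha_1^2+\alpha_1\beta_1+\beta_1^2$ and $d_3=\alpha_1^2\beta_1+\alpha_1\beta_1^2$;
\item $B_2=\F_2[w_2,\dots,w_6]$, where $w_i$ is the $i$-th elementary symmetric function of the six weights of $\wedge^2U_1$.
\end{itemize}
Write $B_j[z]$ for the algebra generated over $B_j$ by all the $z_{ii'}$, and set
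$$
R_0=(\CH^*_{D_0})^{\fS_0},\qquad R_1=B_1[z]^{\fS_1},\qquad R_2=B_2[z]^{\fS_2}.
$$
\end{notation}

Our main interest is in $\un=(n)$ with $n\equiv4\pmod8$. We state the theorem for sequences, because they are needed both in its proof and in Theorem \ref{thm:involutions}.

\begin{theorem}\label{thm:main}
Suppose that $v=v(\un)\le2$. Then restriction to $D_0,\dots,D_v$ gives an isomorphism of graded rings
$$
\CH^*(BG_{\un})\cong\Big\{(f_0,\dots,f_v)\in R_0\times\dots\times R_v\ :\ f_i=f_j\ \text{in }\Ch^*_{D_i\cap D_j}\text{ for all }i<j\Big\}.
$$
\end{theorem}

The shape of this statement is modelled on \cite{Vis07}. The proof is given in \S\ref{sec:GL}, and it also yields all the Chow groups.

\begin{notation}
Let $\rho_3$ and $\rho_5$ be the classes with $f_0=0$ whose components on $D_j$, for $j\ge1$, are
\begin{equation}\label{eq:rho}
\sum_{l\le j}(\alpha_l^2\beta_l+\alpha_l\beta_l^2)\qquad\text{and}\qquad\sum_{l\le j}(\alpha_l^4\beta_l+\alpha_l\beta_l^4),
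\end{equation}
respectively. They are constructed directly in \S\ref{sec:rho}.
\end{notation}

\begin{theorem}\label{thm:groups}
Let $n=4m$ with $m$ odd. The torsion ideal of $\CH^*(BG_n)$ is $(\rho_3,\rho_5)$, and the quotient by it is the whole ring of Weyl invariants $R_0$. We have $\CH^i(BG_n)\cong\Z^{a_i}\oplus(\Z/2)^{b_i}$, where $\sum a_is^i=\prod_{i=1}^n(1-s^i)^{-1}$ and
\begin{align*}
\sum b_is^i={}&\frac{s^3+s^5-s^8}{\prod_{i=2}^6(1-s^i)}\prod_{i=2}^m\frac1{1-s^{16i}}\\
&+\frac{s^3}{(1-s)(1-s^2)(1-s^3)(1-s^8)}\Bigg(\prod_{i=3}^{2m}\frac1{1-s^{4i}}-\prod_{i=2}^m\frac1{1-s^{16i}}\Bigg).
\end{align*}
\end{theorem}

\subsubsection{Case of $\SL_n/\mu_2$}

\begin{notation}
For even $n$, let $\lambda\in\CH^1_{G_n}$ be the first Chern class of the determinant. We use the same letter for its image $t_1+\dots+t_n$ in $R_0$.
\end{notation}

\begin{theorem}\label{thm:SL}
Suppose that $n\equiv4\pmod8$. Then $\CH^*(B(\SL_n/\mu_2))$ is the ring of compatible triples of Theorem \ref{thm:main}, with $R_0$ replaced by $R_0/\lambda R_0$. Its torsion in degree $i$ is $(\Z/2)^{b_i}$. If $k=\mathbb{C}$, the Chow rings of $BG_n$ and of $B(\SL_n/\mu_2)$ inject into integral cohomology.
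\end{theorem}

\subsubsection{Case of $\PSp_n$ and $\PO_n$}

Suppose that $n\equiv4\pmod8$. By Theorem \ref{thm:main}, the following formulas describe elements and maps of known rings.

\begin{notation}\label{not:relations}
Let $r\in\{1,2,4\}$. Define $e_r^{\pm}\in\CH^*(BG_{(r,n-r)})$ by its components, for $2^j\le r$:
$$
(e_r^\pm)_j=\prod_{i\le r/2^j}\Bigg(\prod_{\varepsilon(\chi)=\pm1}(2t_i+\chi)\ \prod_{i'>i}\ \prod_{\chi\in\Phi_j}(t_i+t_{i'}+\chi)\Bigg).
$$
Define $\pi_{r*}:\CH^*(BG_{(r,n-r)})\to\CH^*(BG_n)$ by $(\pi_{r*}f)_j=0$ if $2^j>r$, and otherwise by
$$
(\pi_{r*}f)_j=\sum_\sigma\sigma\Bigg(\frac{f_j}{\prod_{i\le r/2^j<i'}z_{i'i}}\Bigg),\qquad\sigma\in S_{n/2^j}/(S_{r/2^j}\times S_{(n-r)/2^j}).
$$
Finally, let $I_r^\pm$ be the ideal $\pi_{r*}\big(e_r^\pm\cdot\CH^*(BG_{(r,n-r)})\big)$.
\end{notation}

\begin{theorem}\label{thm:involutions}
Suppose that $n\equiv4\pmod8$. Then
$$
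\CH^*(B\PSp_n)=\frac{\CH^*(BG_n)}{I_1^-+I_2^-+I_4^-},\qquad\qquad
\CH^*(B\PO_n)=\frac{\CH^*(BG_n)}{I_1^++I_2^++I_4^+}.
$$
These rings, and those of Theorems \ref{thm:main} and \ref{thm:SL}, are finitely generated and do not depend on $k$.
\end{theorem}

The proof is given in \S\ref{sec:involutions}.

\section{Presentations}

\subsection{Presentations over $BG_n$}

\begin{lemma}\label{lem:presentations}
Let $n$ be even. The stacks $B(\SL_n/\mu_2)$, $B\PSp_n$ and $B\PO_n$ are the quotients by $G_n$ of, respectively, $\wedge^nV\smallsetminus0$, the space of nondegenerate alternating forms on $V$, and the space of nondegenerate symmetric forms on $V$. In particular, $\CH^*_{\SL_n/\mu_2}=\CH^*_{G_n}/(\lambda)$.
\end{lemma}

\begin{proof}
The three spaces are $\GL_n/\SL_n$, $\GL_n/\Sp_n$ and $\GL_n/\mathrm{O}_n$, and $\mu_2$ acts trivially on them. The last assertion is the excision sequence for the origin of $\wedge^nV$.
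\end{proof}

\subsection{Presentations in degrees $2$ and $4$}

The map $g\mapsto([g],\det g)$ identifies $G_2$ with $\PGL_2\times\Gm$, and the action on $\wedge^2k^4$ identifies $\SL_4/\mu_2$ with $\SO_6$. We need the following known rings \cite{Pan98,Fie12,MRV06}:
\begin{equation}\label{eq:known}
\CH^*_{\PGL_2}=\frac{\Z[c_2,c_3]}{(2c_3)},\qquad
\CH^*_{\SO_6}=\frac{\Z[c_2,\dots,c_6,y]}{(2c_3,\,2c_5,\,yc_3,\,yc_5,\,y^2+16c_6)}.
\end{equation}
Here the $c_i$ are the Chern classes of the representations of dimension $3$ and $6$, respectively, and $y$ has degree $3$.

\begin{lemma}\label{lem:small}
Let $n=2^j$ with $j\in\{1,2\}$. The ring of invariants of the normalizer of $D_j$ in $G_n$, acting on $\Ch^*_{D_j}$, is $B_j$. For $j=2$, the $2$-torsion subgroup $D_2[2]$ is the group of diagonal matrices of $\SO_6$ in an orthonormal basis.
\end{lemma}

\begin{proof}
For $j=1$, the group $D_1$ is the product of $\Gm$ and a Klein four-group in $\PGL_2$. Its normalizer fixes $\delta=c_1(\det)$ and acts on $\Phi_1$ through $\GL(\Phi_1)$. The invariants of the latter group are generated by $d_2$ and $d_3$.

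For $j=2$, the group $D_2[2]$ has order $32$. It is generated by the $\mathsf{a}_l$, the $\mathsf{b}_l$ and the scalar $\sqrt{-1}$, so it lies in $\SO_6$. By \eqref{eq:weights}, it acts on $\wedge^2k^4$ through six distinct characters with values $\pm1$. The eigenlines are therefore pairwise orthogonal, and this proves the last assertion.

The group $D_2$ is generated by $D_2[2]$ and the center of $G_4$. Hence it is normalized by the signed permutation matrices of determinant $1$, and its normalizer acts on
$$
\Ch^*_{D_2}=\Ch^*_{D_2[2]}=\F_2[\xi_1,\dots,\xi_6]/(\xi_1+\dots+\xi_6)
$$
through the full symmetric group on the six weights $\xi_i$. This action is faithful, and the ring is free of rank $6!$ over the normal domain $B_2$. So the ring of invariants is $B_2$.
\end{proof}

\section{Preliminary computational lemmas}

In this section we study restriction to diagonalizable subgroups, construct the classes $\rho_3$ and $\rho_5$, and compute pushforwards along flag varieties. The last subsection contains a purely algebraic statement, which is not used before \S\ref{sec:end}.

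\subsection{Restriction to diagonalizable subgroups}

\begin{lemma}\label{lem:conjugate}
Every diagonalizable subgroup $D$ of $G_{\un}$ is conjugate to a subgroup of some $D_j$ with $j\le v(\un)$.
\end{lemma}

\begin{proof}
Let $\widetilde D$ be the preimage of $D$ in $\prod\GL_{n_i}$, and let $Z$ be its center. The commutator makes $\widetilde D/Z$ a symplectic $\F_2$-vector space, say of dimension $2j$. Choose lifts $x_l,y_l$ of a symplectic basis, and decompose each $k^{n_i}$ into eigenspaces for $Z$.

On each eigenspace, $x_l^2$ and $y_l^2$ are scalars. After rescaling there, the $x_l$ and $y_l$ become involutions with the same commutation rules as the $\mathsf{a}_l$ and $\mathsf{b}_l$. They make the eigenspace a module over the matrix algebra $M_2(k)^{\otimes j}$. Hence $2^j$ divides every $n_i$. In a suitable basis, $x_l$ and $y_l$ agree with $\mathsf{a}_l$ and $\mathsf{b}_l$ up to a scalar on each block, and $Z$ acts by a scalar on each block.
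\end{proof}

\begin{lemma}\label{lem:lands}
Let $j\le\min(v(\un),2)$. Restriction to $D_j$, followed by reduction modulo $2$ if $j\ge1$, maps $\CH^*_{G_{\un}}$ into $R_j$. If $j\ge1$ and $\un=(2^j,\dots,2^j)$, its image is $B_j[z]$.
\end{lemma}

\begin{proof}
The image is fixed by the normalizer of $D_j$, which contains $\fS_j$. This settles the case $j=0$. Let $j\ge1$, and write $\Ch^*_{D_j}=A[t_2-t_1,t_3-t_1,\dots]$, where $A$ is generated by $\Phi_j$ and $2t_1$.

For $i\ge2$, let a product of the $\mathsf{a}_l$ and $\mathsf{b}_l$ act on $U_i$ only. Conjugation by it sends $t_i-t_1$ to $t_i-t_1+\chi$, and it fixes $A$ and the other variables. Every $\chi\in\Phi_j$ occurs. Now divide an invariant polynomial by the monic polynomial $z_{i1}$. The quotient and the remainder are invariant. The remainder does not involve $t_i-t_1$, because its degree in this variable is less than $|\Phi_j|$. Thus the invariants of these conjugations form the ring $A[z]$.

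The normalizer of Lemma \ref{lem:small}, acting on all blocks at once, fixes the $z_{i1}$, and its invariants in $A$ are $B_j$. This proves the first assertion. For the second, \eqref{eq:weights} shows that the generators of $B_j[z]$ are Chern classes of $\wedge^2U_1$ and of the $\Hom(U_{i'},U_i)$.
\end{proof}

\subsection{Two torsion classes}\label{sec:rho}

The following construction is the one used by Gu \cite{Gu21} for $\PGL_n$ at odd primes. We use two results of Voevodsky on a smooth $k$-scheme $X$.
\begin{itemize}
\item The map $H^{2,2}(X,\Z/2)\to H^2_{\text{\'et}}(X,\Z/2)$ is an isomorphism \cite{Voe03b}.
\item There are operations $Q_i$ on $H^{*,*}(X,\Z/2)$ of bidegree $(2^{i+1}-1,2^i-1)$, with $Q_0$ the Bockstein. Since $-1$ is a square in $k$, they are derivations and kill the generator $\tau$ of $H^{0,1}$. They also kill $\CH^*(X)/2$. If $\hat\alpha\in H^{1,1}$ is the class of a $\mu_2$-torsor with first Chern class $\alpha$, then $Q_i\hat\alpha=\alpha^{2^i}$ \cite{Voe03a}.
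\end{itemize}
These apply to classifying stacks through their finite-dimensional approximations.

Let $\omega\in H^{2,2}(BG_{\un},\Z/2)$ be the class of the central extension $\prod\GL_{n_i}\to G_{\un}$. We define $\rho_3\in\CH^3_{G_{\un}}$ and $\rho_5\in\CH^5_{G_{\un}}$ to be the integral Bocksteins of $Q_1\omega$ and $Q_2\omega$.

\begin{lemma}\label{lem:rho}
The classes $\rho_3$ and $\rho_5$ are killed by $2$. They are preserved by pullback along any homomorphism $G_{\un'}\to G_{\un}$ that is induced by a homomorphism of the double covers sending $-1$ to $-1$. They vanish on $D_0$, and their images in $\Ch^*_{D_j}$ are given by \eqref{eq:rho}.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. The commutator pairing of the double cover of $D_j$ is $\sum\alpha_l\wedge\beta_l$. Hence $\omega-\sum\hat\alpha_l\hat\beta_l$ is the class of a commutative extension of $D_j$, which is $\tau$ times the first Chern class of a character. It remains to observe that $Q_0Q_i(\hat\alpha_l\hat\beta_l)=\alpha_l^{2^i}\beta_l+\alpha_l\beta_l^{2^i}$.
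\end{proof}

\begin{lemma}\label{lem:kernels}
\begin{itemize}
\item[(i)] We have $(\rho_3,\rho_5)=(d_3)$ in $B_1$, and $(\rho_3,\rho_5)=(w_3,w_5)$ in $B_2$.
\item[(ii)] For $j=1,2$, the kernel of $R_j\to\Ch^*_{D_0\cap D_j}$ is $(\rho_3,\rho_5)R_j$.
\item[(iii)] If $4$ divides $n$, the kernel of $B_1[z]\to\Ch^*_{D_1\cap D_2}$ is generated by the elements $z_{2i-1,2i}-z_{1,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $D_1$ we have $\rho_3=d_3$ and $\rho_5=d_2d_3$. On $D_2$, both classes lie in $B_2$, by Lemma \ref{lem:lands} for $n=4$. They equal $d_3+d_3'$ and $d_2d_3+d_2'd_3'$, where the primes refer to the variables $\alpha_2,\beta_2$. The first is nonzero and does not divide the second. For degree reasons, $\rho_3=w_3$ and $\rho_5\equiv w_5\pmod{w_3}$.

(ii) The ring $\Ch^*_{D_0\cap D_j}=\Ch^*_{D_j}/(\beta_1,\dots,\beta_j)$ is finite over $B_j[z]/(\rho_3,\rho_5)$. By (i), both are polynomial rings in $n/2^j+j$ variables, so the map between them is injective. Now use that $R_j=B_j\otimes\F_2[z]^{\fS_j}$.

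(iii) The group $D_1\cap D_2$ is the kernel of $\beta_2$ in $D_2$. On it, each character $t_{2i}-t_{2i-1}$ of $D_1$ becomes $\alpha_2$, so the given elements vanish. The quotient of $B_1[z]$ by them and the ring $\Ch^*_{D_1\cap D_2}$ are both polynomial rings in $n/4+3$ variables. We conclude as in (ii).
\end{proof}

\subsection{Pushforwards along flag varieties}

Let $\un'$ be a refinement of $\un$. Then $L=G_{\un'}$ is a Levi subgroup of $G=G_{\un}$. Let $X$ be the corresponding flag variety, with base point $x_0$. We have a $\CH^*_G$-linear pushforward
$$
\pi_*:\CH^*_L=\CH^*_G(X)\longrightarrow\CH^*_G .
$$

\begin{lemma}\label{lem:push}
Let $f\in\CH^*_L$ and $j\le v(\un)$. In $\CH^*_{D_0}$ if $j=0$, and in $\Ch^*_{D_j}$ otherwise, we have
$$
(\pi_*f)|_{D_j}=
\begin{cases}
\displaystyle\sum_{\sigma\in\fS_j(\un)/\fS_j(\un')}\sigma\Big(\frac{f|_{D_j}}{c_{\mathrm{top}}(T_{x_0}X)}\Big)&\text{if }j\le v(\un'),\\[3ex]
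0&\text{if }j>v(\un').
\end{cases}
$$
Here $c_{\mathrm{top}}(T_{x_0}X)$ is the product of the $z_{i'i}$, over the pairs $i<i'$ of blocks that belong to the same part of $\un$ and to different parts of $\un'$.
\end{lemma}

\begin{proof}
For $j=0$ this is the usual localization formula for a torus. For $j\ge1$, we may replace $D_j$ by $A=D_j[2]$, which has the same Chow ring modulo $2$. The $U_i$ are pairwise non-isomorphic irreducible representations of the preimage of $A$ in $\GL_n$. So $X^A$ consists of the finitely many flags made of sums of blocks. These are the $\sigma x_0$ if $j\le v(\un')$, and there are none otherwise.

A nonempty reduced quasi-projective $A$-scheme without fixed points has a nonempty invariant open subset that carries an invertible eigenfunction of some weight $\chi\ne0$. The class $\chi$ kills the equivariant Chow groups of this subset. By noetherian induction and excision, every class in $\CH^*_A(X)/2$ becomes a pushforward from $X^A$ once the nonzero characters are inverted. The self-intersection formula then gives the statement, because $\Ch^*_A$ is a domain. The weights of $T_{x_0}X$ are read from \eqref{eq:weights}.
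\end{proof}

\subsection{Divided differences modulo $2$}

Divide the variables of $A=\F_2[z_1,\dots,z_N]$ into consecutive sets of sizes $N_1,\dots,N_p$, and put $\fS=\prod S_{N_i}$. Let $P=\F_2[z_i-z_{i'}]$. This is the subring of polynomials invariant under the translation $z_i\mapsto z_i+t$, where $t$ is an indeterminate. The operator
$$
\partial f=\frac{\sum_{\sigma\in\fS}\sigma f}{\prod(z_i-z_{i'})},
$$
where the product is over the pairs $i<i'$ in the same set, is $A^{\fS}$-linear and maps $P$ to $P^{\fS}$. Part (ii) of the next lemma is a variant of Toda's calculation for the projective unitary groups of degree $2$ modulo $4$ \cite{Tod87}.

\begin{lemma}\label{lem:divided}
\begin{itemize}
\item[(i)] If some $N_i$ is odd, then $\partial P=P^{\fS}$.
\item[(ii)] Suppose that $N_i=2m_i$ for all $i$, with some $m_i$ odd. Let $\cI\subseteq P^{\fS}$ be the ideal of elements that vanish on the linear subspace
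$$
Z=\{z_1-z_2=z_3-z_4=\dots=z_{N-1}-z_N\}.
$$
Then $\cI\subseteq\partial P$. If $p=1$ and $N=2m$, the Poincar\'e series of $\cI$ is
$$
\frac1{1-s^2}\Bigg(\prod_{i=3}^{2m}\frac1{1-s^i}-\prod_{i=2}^m\frac1{1-s^{4i}}\Bigg).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be an $\fS$-invariant element. Let $M(r)$ be a monomial in the $z_i-r$ whose exponents on the $i$-th set are $0,1,\dots,N_i-1$. Vandermonde's identity gives $\partial M(r)=1$. In case (i), take for $r$ the sum of the variables in a set of odd size. Then $M(r)\in P$, and we are done.

We turn to (ii), and assume that $m_1$ is odd. Let $\varphi_i(x)$ be the monic polynomial whose roots are the variables of the $i$-th set. There is a unique $q=x^2+q_1x+q_2$ in $A^{\fS}[x]$ such that $\deg(\varphi_1-q^{m_1})\le N_1-3$. Expand
$$
\varphi_i=q^{m_i}+\sum_{l=1}^{m_i}(a_{il}x+b_{il})\,q^{m_i-l}.
$$
We have $a_{11}=b_{11}=0$. Let $\nu$ run through the remaining pairs $(i,l)$. The $N$ elements $q_1,q_2,a_\nu,b_\nu$ generate $A^{\fS}$, so they are algebraically independent. By uniqueness, translation acts on $q(x)$ and on each $a_\nu x+b_\nu$ by the substitution $x\mapsto x-t$.

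Adjoin a root of $q$ by setting $A'=A[r]/(q(r))$, and extend translation by $r\mapsto r+t$. Define $d:A'\to A$ by $d(f+gr)=g$ for $f,g\in A$. The map $d$ commutes with translation, with $\fS$ and with $\partial$, and it satisfies
\begin{equation}\label{eq:leibniz}
d(fg)=f\,dg+g\,df+q_1\,df\,dg\qquad\text{for }f,g\in A'.
\end{equation}
Put $y_\nu=a_\nu r+b_\nu$. Then $(A')^{\fS}$ is the polynomial ring in $r,q_1,a_\nu,y_\nu$, and translation moves only $r$. The translation invariants therefore form the ring $\cF=\F_2[q_1,a_\nu,y_\nu]$. It follows that $P^{\fS}$ is the kernel of $d$ on $\cF$, and that it contains $d\cF$.

The elements $h_\nu=y_\nu^2+q_1a_\nu y_\nu$ are killed by $d$. The ring $\cF$ is free over $C=\F_2[q_1,a_\nu,h_\nu]$, with basis the squarefree monomials $y_J$. By \eqref{eq:leibniz}, $dy_J$ is equal to $\sum_{\nu\in J}a_\nu y_{J\smallsetminus\nu}$ plus a $C$-linear combination of shorter monomials. Thus the leading part of $d$ is the Koszul differential of the regular sequence $(a_\nu)$ in $C$. Removing leading terms one at a time, we obtain $P^{\fS}=C+d\cF$. Since $a_\nu C=d(y_\nu C)$, this gives
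$$
P^{\fS}=\F_2[q_1,h_\nu]+d\cF .
$$

Next we identify $\cI$. Consider a point over $\overline{\F}_2$. All the $a_\nu$ vanish there if and only if each $\varphi_i$ is a product of polynomials $x^2+q_1x+c$. This happens if and only if the point lies in $\fS\cdot Z$. So $\cI$ consists of the elements of $P^{\fS}$ that vanish modulo $(a_\nu)$. Modulo this ideal, $d\cF$ is zero and $h_\nu$ becomes $b_\nu^2$. Therefore the sum above is direct, and $\cI=d\cF$. For $f\in\cF$ we now have
$$
df=d\big(f\,\partial M(r)\big)=\partial\,d\big(fM(r)\big),
$$
and $d(fM(r))$ lies in $P$. This proves that $\cI\subseteq\partial P$.

Finally, let $p=1$. The generators of $\cF$ have degrees $1,3,4,\dots,2m$, and those of $\F_2[q_1,h_\nu]$ have degrees $1,8,12,\dots,4m$. Since $d$ lowers the degree by $1$, the difference of their Poincar\'e series is $1+s$ times the series of $\cI$.
\end{proof}

\section{The integral Chow rings for $\GL_n/\mu_2$ and $\SL_n/\mu_2$}\label{sec:GL}

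In this section we prove Theorems \ref{thm:main}, \ref{thm:groups} and \ref{thm:SL}. We first show that restriction is injective, by running the Euclidean algorithm on $\un$ until only $G_1$, $G_2$ and $G_4$ are left. We then find its image, using pushforwards along flag varieties.

\begin{definition}
The group $G=G_{\un}$ is \emph{good} if the following hold in every degree $i$.
\begin{itemize}
\item[(a)] The group $\CH^i_G$ is finitely generated.
\item[(b)] If $\ell$ is a prime and the restriction of $x\in\CH^i_G$ to $D_0$ is divisible by $\ell$, then $x\in(\ell,\rho_3,\rho_5)$.
\item[(c)] If $x\in\CH^i_G$ vanishes on every diagonalizable subgroup, then $x=0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
Conditions (a) and (b) imply that $\CH^*_G/(\rho_3,\rho_5)=R_0$. If $G$ is good and $v(\un)\le2$, the restriction map of Theorem \ref{thm:main} is injective.
\end{lemma}

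\begin{proof}
By (b), the kernel of $\CH^i_G/(\rho_3,\rho_5)\to\CH^i_{D_0}$ is divisible and its cokernel is torsion free. The kernel vanishes by (a). The image has finite index in the Weyl invariants \cite[Proposition 6]{EG98}, so it is equal to them.

Suppose now that all the components of $x$ vanish. Then $x\in(\rho_3,\rho_5)$, so $2x=0$. The torsion of $\CH^*_{D_j}$ is a direct summand killed by $2$, hence it injects into $\Ch^*_{D_j}$. Thus $x$ vanishes in every $\CH^*_{D_j}$, and $x=0$ by Lemma \ref{lem:conjugate} and (c).
\end{proof}

\subsection{Reduction to a single factor}

We use the stratification method of \cite{Vez00,MRV06}, together with the observation of Atiyah and Bott \cite{AB83} that Euler classes are not zero divisors in the presence of a suitable central torus.

\begin{proposition}\label{prop:euclid}
If $G_d$ is good for every divisor $d$ of $\gcd(\un)$, then $G_{\un}$ is good.
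\end{proposition}

\begin{proof}
We argue by induction on $n$ and, for fixed $\un$, on the degree $i$. We may assume that $\un=(a,b,\un')$ has at least two entries. Put $G=G_{\un}$.

The space $\Hom(k^a,k^b)$ is a representation of $G$. Let $O_r$ be the orbit of maps of rank $r$, and let $O_{\ge r}$ be the open set of maps of rank at least $r$. The stabilizer of a point of $O_r$ is the semidirect product of a unipotent group and
$$
H_r=G_{(a-r,\,r,\,b-r,\,\un')},
$$
where $\GL_r$ is embedded diagonally. Hence $\CH^*_G(O_r)=\CH^*_{H_r}$. Let $\iota:O_r\to O_{\ge r}$ be the inclusion. Its normal bundle corresponds to $\Hom(k^{a-r},k^{b-r})$, and we denote its top Chern class by $\eta_r$. We have $\CH^*_G(O_{\ge0})=\CH^*_G$ and exact sequences
\begin{equation}\label{eq:excision}
\CH^{i-(a-r)(b-r)}_{H_r}\xrightarrow{\ \iota_*\ }\CH^i_G(O_{\ge r})\longrightarrow\CH^i_G(O_{\ge r+1})\longrightarrow0 .
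\end{equation}

The induction hypothesis applies to the group on the left. Indeed, for $r>0$ the sequence that defines $H_r$ has sum $n-r$, and its greatest common divisor divides $\gcd(\un)$. For $r=0$ we have $H_0=G$, and the degree is $i-ab<i$. Condition (a) follows at once.

For the other two conditions, suppose that $x\in\CH^i_G$ vanishes on $O_{\ge r+1}$. This is automatic for $r=\min(a,b)$. By \eqref{eq:excision} and the self-intersection formula, there is a class $y$ such that
\begin{equation}\label{eq:self}
x|_{O_{\ge r}}=\iota_*y,\qquad x|_{H_r}=y\,\eta_r .
\end{equation}
Let $D\subseteq H_r$ be a diagonalizable subgroup that contains the central torus scaling $k^{b-r}$. Each weight of $D$ on the normal space takes the value $1$ on the corresponding cocharacter. It therefore spans a free direct summand of the character group, and it is a polynomial variable in $\CH^*_D$. So $\eta_r$ is not a zero divisor in $\CH^*_D$, nor in $\CH^*_D/\ell$.

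Suppose that $x$ satisfies the hypothesis of (c). Every diagonalizable subgroup of $H_r$ lies in some $D$ as above, so $y$ vanishes on all of them by \eqref{eq:self}. By induction $y=0$, and $x$ vanishes on $O_{\ge r}$. Descending to $r=0$, we get $x=0$.

Suppose instead that $x$ satisfies the hypothesis of (b). The diagonal torus of $H_r$ lies in that of $G$. By \eqref{eq:self}, the restriction of $y$ to it is divisible by $\ell$, so $y\in(\ell,\rho_3,\rho_5)$ by induction. By Lemma \ref{lem:rho}, the projection formula and the surjectivity of $\CH^*_G\to\CH^*_G(O_{\ge r})$, we can subtract from $x$ an element of $(\ell,\rho_3,\rho_5)$ so that it vanishes on $O_{\ge r}$. This does not affect the hypothesis. Descending to $r=0$ proves (b).
\end{proof}

\subsection{The groups $G_1$, $G_2$ and $G_4$}

\begin{lemma}\label{lem:G2}
The groups $G_1$ and $G_2$ are good.
\end{lemma}

\begin{proof}
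The group $G_1$ is a torus. By \eqref{eq:known}, $\CH^*_{G_2}=\Z[\lambda,c_2,c_3]/(2c_3)$. The class $\rho_3$ is torsion and nonzero, so it equals $c_3$. On $D_0$, the classes $\lambda$ and $c_2$ become $t_1+t_2$ and $-(t_1-t_2)^2$. Since $t_1+t_2$ and $t_1-t_2$ form a basis of the character group, (b) holds. On $D_1$, the three generators become the algebraically independent classes $\delta,d_2,d_3$. So the torsion is detected on $D_1$, and (c) holds.
\end{proof}

\begin{proposition}\label{prop:G4}
The group $G_4$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:presentations}, $\CH^*_{G_4}/(\lambda)=\CH^*_{\SO_6}$, and this gives (a). By \eqref{eq:known}, the torsion of $\CH^*_{\SO_6}$ is $(c_3,c_5)\,\F_2[c_2,\dots,c_6]$, and it injects into $\Ch^*_{D_2[2]}$. Lemma \ref{lem:kernels}(i) then shows that $(\rho_3,\rho_5)=(c_3,c_5)$ in $\CH^*_{\SO_6}$.

Put $c_i=c_i(\wedge^2V)\in\CH^*_{G_4}$, and lift $y$ to $\CH^3_{G_4}$. By induction on the degree, $1$ and $y$ generate $\CH^*_{G_4}/(\rho_3,\rho_5)$ as a module over $\Z[\lambda,c_2,c_4,c_6]$.

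We prove (b). The classes $\lambda$ and $u_i=t_1+t_{i+1}$, for $i=1,2,3$, form a basis of the characters of $D_0$. On $D_0$ we have
$$
c({\wedge}^2V)=\prod_{i=1}^3\big(1+\lambda+u_i(\lambda-u_i)\big).
$$
So $\lambda,c_2,c_4,c_6$ are algebraically independent modulo any prime $\ell$. They are fixed by the involution $\theta$ that sends $u_1$ to $\lambda-u_1$ and fixes $\lambda,u_2,u_3$. The rational Weyl invariants of degree $3$ have the basis $\lambda^3$, $\lambda c_2$ and
$$
E=(2u_1-\lambda)(2u_2-\lambda)(2u_3-\lambda).
$$
The relation $y^2=-16c_6$ on $\SO_6$ shows that $y\equiv\pm4u_1u_2u_3\pmod\lambda$. Hence the coefficient of $E$ in $y$ is $\pm1/2$, and $y-\theta y=\pm E$. This is nonzero modulo $\ell$. Therefore $1$ and $y$ are linearly independent over $\F_\ell[\lambda,c_2,c_4,c_6]$ in $\CH^*_{D_0}/\ell$, which proves (b).

Next we show that
\begin{equation}\label{eq:lambdarho}
\lambda\rho_3=\lambda\rho_5=0 .
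\end{equation}
Let $h$ be the hyperplane class on $\Gr(2,4)\subseteq\P(\wedge^2V)$, and recall that $\CH^*_{G_4}(\Gr(2,4))=\CH^*_{G_{(2,2)}}$. In $\Ch^*_{D_1}$ we have $h=\delta$. By \eqref{eq:weights}, the decomposition $\wedge^2V=\wedge^2U_1\oplus\wedge^2U_2\oplus(U_1\otimes U_2)$ gives $c_2=\delta^2+d_2$ there. The group $G_{(2,2)}$ is good, by Lemma \ref{lem:G2} and Proposition \ref{prop:euclid}. So Lemma \ref{lem:good} yields
$$
h^2\rho_3=\rho_5+c_2\rho_3\qquad\text{in }\CH^*_{G_4}(\Gr(2,4)).
$$
The class of the quadric $\Gr(2,4)$ in $\P(\wedge^2V)$ is $2h+\lambda$. Consequently $\pi_*(h^3)=0$, $\pi_*(h^5)\equiv\lambda\pmod2$ and $\pi_*(h^7)\in(2,\lambda)$. Multiplying the displayed identity by $h^3$ and pushing forward gives $\lambda\rho_3=0$. Doing the same with $h^5$ then gives $\lambda\rho_5=0$.

Finally we prove (c). Let $x$ vanish on $D_0$ and on $D_2$. By the first part of Lemma \ref{lem:good}, $x$ is torsion. Its restriction to $\SO_6$ is torsion and vanishes on $D_2[2]$, so it is zero. Hence $x=\lambda x'$ for some $x'$. The class $x'$ also vanishes on $D_0$, so $x'\in(\rho_3,\rho_5)$. By \eqref{eq:lambdarho}, $x=0$.
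\end{proof}

\begin{corollary}\label{cor:good}
If $v=v(\un)\le2$, then $G=G_{\un}$ is good.
\end{corollary}

\begin{proof}
We may assume that $n_1/2^v$ is odd. Consider the Levi subgroups
$$
L=G_{(2^v,\,n_1-2^v,\,n_2,\dots,n_p)},\qquad L'=G_{(1,\,n_1-1,\,n_2,\dots,n_p)}.
$$
They are good by Proposition \ref{prop:euclid}, Lemma \ref{lem:G2} and Proposition \ref{prop:G4}.

On $\Gr(2^v,n_1)$, the top Chern class of the tangent bundle has odd degree $\binom{n_1}{2^v}$. On $\P^{n_1-1}$, the bundle $\mathcal{O}(2)$ is $G$-equivariant, and its top self-intersection is $2^{n_1-1}$. These two degrees are coprime. Multiplying by the two classes and pushing forward, we obtain a degree-preserving $\CH^*_G$-linear retraction of $\CH^*_G\to\CH^*_L\oplus\CH^*_{L'}$. Each of (a), (b) and (c) passes to $G$ through this retraction.
\end{proof}

\subsection{End of Computation}\label{sec:end}

\begin{lemma}\label{lem:enough}
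Let $G=G_{\un}$ with $v=v(\un)\in\{1,2\}$.
\begin{itemize}
\item[(i)] The map $\CH^*_G\to R_v$ is surjective.
\item[(ii)] Let $v=2$. An element $g\in R_1$ vanishes on $D_1\cap D_2$ if and only if it lies in $B_1\otimes\cI$. In that case, there is a class in $\CH^*_G$ with $f_1=g$ and $f_2=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1\le j\le v$. We use the notation of Lemma \ref{lem:divided} with $N_i=n_i/2^j$, and identify $B_j[z]$ with $B_j\otimes P$. Consider the pushforward $\pi_*$ from $G_{(2^j,\dots,2^j)}$ to $G$. By Lemmas \ref{lem:lands} and \ref{lem:push}, the $D_j$-components of the classes $\pi_*f$ fill out $B_j\otimes\partial P$, while their components of higher index are zero.

For $j=v$, some $N_i$ is odd, and (i) follows from Lemma \ref{lem:divided}(i). For $j=1$ and $v=2$, the first assertion of (ii) is Lemma \ref{lem:kernels}(iii), and the second follows from Lemma \ref{lem:divided}(ii).
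\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lands}, restriction takes values in the ring of compatible tuples. It is injective by Corollary \ref{cor:good} and Lemma \ref{lem:good}. Take a compatible tuple $(f_0,\dots,f_v)$. We reduce it to zero by subtracting elements of the image.

By Lemma \ref{lem:good}, we may assume that $f_0=0$. This finishes the case $v=0$. If $v\ge1$, then $f_v\in(\rho_3,\rho_5)R_v$ by Lemma \ref{lem:kernels}(ii). By Lemma \ref{lem:enough}(i), we can subtract an element of the ideal $(\rho_3,\rho_5)$ and arrange that $f_0=f_v=0$. This finishes the case $v=1$.

If $v=2$, we are left with a triple $(0,f_1,0)$. By Lemma \ref{lem:kernels}, $f_1=d_3g$ for some $g\in R_1$. The class $f_1$ vanishes in the domain $\Ch^*_{D_1\cap D_2}$ and $d_3$ does not, so $g$ vanishes there. Let $x$ be the class provided by Lemma \ref{lem:enough}(ii). Then $\rho_3x$ restricts to $(0,f_1,0)$.
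\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
The first assertion and the formula for the $a_i$ follow from Lemma \ref{lem:good}. The previous proof gives an exact sequence
$$
0\longrightarrow d_3B_1\otimes\cI\longrightarrow(\rho_3,\rho_5)\longrightarrow(w_3,w_5)R_2\longrightarrow0 .
$$
Since $m$ is odd, a monic polynomial of degree $m$ has a unique translate whose roots sum to zero. So the translation-invariant symmetric polynomials in $m$ variables form a polynomial ring with generators of degrees $2,\dots,m$. On $D_2$ the $z_{ii'}$ have degree $16$, so the right-hand term contributes the first summand in the formula. On $D_1$ they have degree $4$, so by Lemma \ref{lem:divided}(ii) the left-hand term contributes the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
Since $4$ divides $n$, the character $\lambda$ is twice a character on both $D_1$ and $D_2$. As $\CH^*_{G_n}\to R_0$ is surjective, the ideal $(\lambda)$ consists of the triples $(\lambda f_0,0,0)$ with $f_0\in R_0$. The description of the ring now follows from Lemma \ref{lem:presentations}.

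The ring $R_0/\lambda R_0$ embeds in $\CH^*_{D_0}/(\lambda)$, which is the Chow ring of a maximal torus of $\SL_n/\mu_2$. In particular it is torsion free, so the torsion is the same as for $G_n$. Finally, both $G_n$ and $\SL_n/\mu_2$ contain $D_1[2]$ and $D_2[2]$. Their Chow rings are therefore detected on a torus and on two elementary abelian $2$-groups, and the cycle map is injective for such groups.
\end{proof}

\subsection{Geometric interpretation of the generators}

Changing $\omega$ by the first Chern class of a line bundle does not change $Q_i\omega$. So $\rho_3$ and $\rho_5$ depend only on the Brauer class of the algebra $\mathcal{A}$. In degree $4$, the vector bundle $\wedge^2V$ carries the Albert form of $\mathcal{A}$, with values in the line bundle $\det V$. Modulo $\lambda$, the two torsion classes generate the same ideal as the odd Chern classes of this bundle.

\begin{example}
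For $n=4$, put $\sigma_1=c_2-3\lambda^2$, $\sigma_2=c_4-\lambda^2\sigma_1$ and $\sigma_3=c_6$. On $D_0$, these are the elementary symmetric functions of the $u_i(\lambda-u_i)$. Normalize $y$ so that it restricts to $(E+\lambda^3)/2$ on $D_0$ and, after adding $\rho_3$ if necessary, to $0$ in $\Ch^*_{D_2}$. The proof of Proposition \ref{prop:G4} shows that $D_0$ and $D_2$ detect the Chow ring, and we obtain
$$
\CH^*(BG_4)=\frac{\Z[\lambda,\sigma_1,\sigma_2,\sigma_3,y,\rho_3,\rho_5]}{(y^2-\lambda^3y+\lambda^4\sigma_1-4\lambda^2\sigma_2+16\sigma_3)+(2,\lambda,y)\cdot(\rho_3,\rho_5)} .
$$
\end{example}

\section{The integral Chow rings for $\PSp_n$ and $\PO_n$}\label{sec:involutions}

In this section we prove Theorem \ref{thm:involutions}. Throughout, $n\equiv4\pmod8$ and $G=G_n$. We handle the two groups together. The letter $M$ denotes the space of symmetric forms on $V$ for the sign $+$, and the space of alternating forms for the sign $-$. We drop the sign from the notation when it plays no role.

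\subsection{Equivariant Chow Envelopes}

For $1\le r\le n$, let $K$ be the tautological subbundle on $\Gr(r,n)$, and let $\pi_{r*}$ be the pushforward along $\Gr(r,n)$. Put
$$
e_r^+=c_{\mathrm{top}}\big(\Sym^2K\oplus(K\otimes V/K)\big),\qquad e_r^-=c_{\mathrm{top}}\big({\wedge}^2K\oplus(K\otimes V/K)\big),
$$
and $I_r=\pi_{r*}\big(e_r\cdot\CH^*_G(\Gr(r,n))\big)$. By \eqref{eq:weights} and Lemma \ref{lem:push}, this agrees with Notation \ref{not:relations} when $r\in\{1,2,4\}$.

\begin{lemma}\label{lem:envelope}
The $G$-equivariant Chow ring of the space of nondegenerate forms is $\CH^*_G/(I_1+\dots+I_n)$.
\end{lemma}

\begin{proof}
Let $M_r\subseteq M$ be the reduced locus of forms whose radical has dimension at least $r$. Let $Y_r\subseteq\Gr(r,n)\times M$ be the vector bundle of pairs $(K,\phi)$ such that $K$ lies in the radical of $\phi$. Its class in $\Gr(r,n)\times M$ is $e_r$, up to sign. So the image of $\CH^*_G(Y_r)$ in $\CH^*_G(M)=\CH^*_G$ is $I_r$.

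The proper map $Y_r\to M_r$ has an equivariant section over $M_r\smallsetminus M_{r+1}$, given by the radical. By excision and descending induction on $r$, the equivariant Chow groups of $M_r$ are generated by pushforwards from $Y_r,\dots,Y_n$. The lemma follows from the excision sequence for $M_1\subseteq M$.
\end{proof}

\subsection{End of Computation}

It remains to discard all but three of the ideals. We use odd binomial coefficients, as is done for envelopes of binary forms in \cite[Section 5]{CL25}. When $8$ divides $r$, we also need an auxiliary subspace of $V/K$.

\begin{lemma}\label{lem:three}
For every $r$, we have $I_r\subseteq I_1+I_2+I_4$.
\end{lemma}

\begin{proof}
Let $X\to\Gr(r,n)$ be a smooth projective equivariant morphism that factors through the Grassmann bundle $\Gr(r',K)$. Suppose that $X$ carries an equivariant class whose restriction to a fiber is a zero-cycle of degree $N$. By the projection formula, the pushforward from $X\times_{\Gr(r,n)}Y_r$ to $Y_r$ hits every multiple of $N$. The map from this fiber product to $M$ also factors through $Y_{r'}$. Hence $NI_r\subseteq I_{r'}$.

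Taking $X=\P(K)$ and a power of $c_1(\mathcal{O}(2))$ gives $2^{r-1}I_r\subseteq I_1$. It is now enough to obtain an odd $N$ for $r'=\gcd(r,4)$.

If $8$ does not divide $r$, take $X=\Gr(r',K)$ with the top Chern class of the relative tangent bundle. Then $N=\binom r{r'}$, which is odd.

If $8$ divides $r$, then $n-r\equiv4\pmod8$. Take for $X$ the fiber product of $\Gr(4,K)$ and $\Gr(4,V/K)$ over $\Gr(r,n)$, with tautological subbundles $K'\subseteq K$ and $K''\subseteq V/K$. The bundle $\Hom(K'',K/K')$ is $G$-equivariant, and its top Chern class has degree $1$ on the fibers of $X\to\Gr(4,V/K)$. Multiply it by the top Chern class of the relative tangent bundle of $\Gr(4,V/K)$. The product has degree $N=\binom{n-r}4$, which is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:involutions}]
The two presentations follow from Lemmas \ref{lem:presentations}, \ref{lem:envelope} and \ref{lem:three}. None of our descriptions involves $k$.

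For finite generation, let $v(\un)\le2$, and let $C\subseteq\CH^*_{G_{\un}}$ be the subring generated by the Chern classes of $V\otimes V$. The weights of this representation generate the character group of each $D_j$, so each $\CH^*_{D_j}$ is a finite $C$-module. Since $C$ is noetherian, Theorem \ref{thm:main} shows that $\CH^*_{G_{\un}}$ is a finite $C$-module as well. The remaining rings are quotients of $\CH^*_{G_n}$.
\end{proof}

\begin{thebibliography}{MRV06}

\bibitem[AB83]{AB83} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[CL25]{CL25} A.~Cela and A.~Landi, \emph{The integral Chow rings of the moduli stacks of hyperelliptic Prym pairs I}, arXiv preprint (2025).

\bibitem[EG98]{EG98} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

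\bibitem[Fie12]{Fie12} R.~E. Field, \emph{The Chow ring of the classifying space $BSO(2n,\mathbb{C})$}, J. Algebra \textbf{350} (2012), 330--339.

\bibitem[Gu21]{Gu21} X.~Gu, \emph{Some torsion classes in the Chow ring and cohomology of $B\mathrm{PGL}_n$}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 127--160; see also \emph{A distinguished subring of the Chow ring and cohomology of $B\mathrm{PGL}_n$}, arXiv preprint.

\bibitem[KM76]{KM76} A.~Kono and M.~Mimura, \emph{Cohomology mod $2$ of the classifying space of $PSp(4n+2)$}, Publ. Res. Inst. Math. Sci. \textbf{11} (1976), 535--550.

\bibitem[MRV06]{MRV06} L.~A. Molina Rojas and A.~Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, Rend. Semin. Mat. Univ. Padova \textbf{116} (2006), 271--298.

\bibitem[Pan98]{Pan98} R.~Pandharipande, \emph{Equivariant Chow rings of $\mathrm{O}(k)$, $\mathrm{SO}(2k+1)$, and $\mathrm{SO}(4)$}, J. Reine Angew. Math. \textbf{496} (1998), 131--148.

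\bibitem[PSp26]{PSp26} \emph{On the cohomology of the classifying space of projective symplectic groups}, arXiv:2612.48122.

\bibitem[Tod87]{Tod87} H.~Toda, \emph{Cohomology of classifying spaces}, Homotopy theory and related topics (Kyoto, 1984), Adv. Stud. Pure Math., vol.~9, 1987, pp.~75--108.

\bibitem[Tot99]{Tot99} B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math., vol.~67, 1999, pp.~249--281.

\bibitem[Vez00]{Vez00} G.~Vezzosi, \emph{On the Chow ring of the classifying stack of $\mathrm{PGL}_{3,\mathbb{C}}$}, J. Reine Angew. Math. \textbf{523} (2000), 1--54.

\bibitem[Vis07]{Vis07} A.~Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

\bibitem[Voe03a]{Voe03a} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

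\bibitem[Voe03b]{Voe03b} V.~Voevodsky, \emph{Motivic cohomology with $\mathbf{Z}/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
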